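# The Approximability of Gromov-Hausdorff Distance in Euclidean Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the Gromov-Hausdorff distance $d_{GH}$ between $n$-point subsets of $\mathbb R^d$ can be approximated in polynomial time. For every fixed $d$, we give an algorithm with approximation factor $O(n)$. For every $d\ge 8$, the exponent is tight under a standard lattice hypothesis: a factor $n^{1-\eta}$ would yield a polynomial-factor approximation of the closest vector problem. In these dimensions, a factor $n^c$ is NP-hard for an absolute constant $c>0$. We also show that the Hausdorff distance under isometry is an essentially optimal estimate of $d_{GH}$. For sets of diameter at most one, it separates $d_{GH}\le\varepsilon$ from $d_{GH}\ge C_d\sqrt\varepsilon$. For every $\eta>0$, there is a fixed dimension in which separating $d_{GH}\le\varepsilon$ from $d_{GH}\ge\varepsilon^{1/2+\eta}$ is NP-hard.

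## 1 Introduction

This paper takes up the questions that Majhi, Vitter, and Wenk [1] raised about the Gromov-Hausdorff distance between Euclidean point sets. They asked whether it can be approximated in polynomial time, or whether approximating it is NP-hard. On the real line, they obtained the factor $\frac54$ by comparing $d_{GH}$ with the Hausdorff distance under isometry, and they left all dimensions $d\ge2$ open. Majhi [2] recently obtained a constant factor in the plane. For a general fixed dimension, three questions stand out:

1. Is there a polynomial-time algorithm whose approximation factor depends only on the number of points?
2. If so, what is the best possible factor?
3. Can any polynomial-time algorithm estimate $d_{GH}$ substantially better than rigid alignment does?

We answer the first question in every dimension. We answer the second in every dimension $d\ge8$, under a lattice hypothesis, and the third as $d$ grows, assuming $\mathrm P\ne\mathrm{NP}$.

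**Background and Related Work.** Throughout, $X,Y\subset\mathbb R^d$ are non-empty sets of at most $n$ points, and $|\cdot|$ is the Euclidean norm. Inputs have rational coordinates, and running times are measured in the length of the input. We use the description of $d_{GH}$ by correspondences [3].

**Definition 1.1 (Gromov-Hausdorff Distance).** An *edge* is an element of $X\times Y$. A *correspondence* is a set $\mathcal C$ of edges that projects onto both $X$ and $Y$. If $(x,y)\in\mathcal C$, we call $y$ a *partner* of $x$. We set
$$Dist(\mathcal C)=\max_{(x,y),(x',y')\in\mathcal C}\big||x-x'|-|y-y'|\big|,\qquad d_{GH}(X,Y)=\tfrac12\min_{\mathcal C}Dist(\mathcal C).$$

To approximate $d_{GH}$ within a factor $\rho$ is to return a number in $[d_{GH},\rho\, d_{GH}]$.

Let $d_{H,iso}(X,Y)$ be the least Hausdorff distance between $X$ and a congruent copy of $Y$, and let $\Delta$ be the larger of the two diameters. Building on [4], Mémoli [5] showed that
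$$d_{GH}\le d_{H,iso}\le c'_d\sqrt{\Delta\, d_{GH}}.\tag{1}$$
In fixed dimension, $d_{H,iso}$ can be approximated within a constant factor by aligning a few points [6].

For general metric spaces, approximating $d_{GH}$ within a factor below $3$ is NP-hard [7, 8]. Hall and Papadimitriou [9] studied the *additive distortion*, the minimum of $Dist$ over bijections. They approximated it within $2$ on the line, and remarked that the factor $3$ is a barrier in $\mathbb R^3$.

One of our lower bounds assumes that the closest vector problem has no polynomial-factor approximation.

**Hypothesis L.** Consider inputs of total length $s$, consisting of an integer matrix $B$, an integer vector $t$, and an integer $R\ge1$. Put $\operatorname{dist}=\min_w\|Bw-t\|_\infty$, where $w$ ranges over integer vectors. For no constant $a$ is there a polynomial-time algorithm that distinguishes $\operatorname{dist}\le R$ from $\operatorname{dist}>s^aR$.

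The choice of norm is immaterial. If the hypothesis fails, then learning with errors is easy for some polynomial modulus and inverse-polynomial noise rate. By Regev's reduction [10], the length of a shortest lattice vector can then be approximated within a polynomial factor in quantum polynomial time.

**Our Contribution.** In Theorem 3.1, we approximate $d_{GH}$ within a factor $O(n)$ in polynomial time, for every fixed $d$.

In Theorem 4.1, we show for every $d\ge8$ that some factor $n^c$ is NP-hard, and that Hypothesis L rules out every factor $n^{1-\eta}$. Under the hypothesis, therefore, the best exponent of $n$ is exactly $1$.

In Theorem 4.2, we show that no polynomial-time computable quantity satisfies (1) in all fixed dimensions with an exponent larger than $\frac12$, unless $\mathrm P=\mathrm{NP}$.

All three results also hold for the additive distortion.

We use several known ideas. Maximum-volume bases are the barycentric spanners of [11]. Recursion over a cluster hierarchy was used for ultrametric spaces in [12], and the trimming of a dynamic program goes back to [13]. Distant thin clusters can be flipped independently at little cost, a fact that is central in [2]. Our coset gadgets are in the spirit of [14]. Finally, the method of Lemma A.2 is not ours. It follows our recollection of OpenAI's proof that the closest vector problem is NP-hard within a polynomial factor [15]. We need a version for the maximum norm, and we prove it in full.

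## 2 Gromov-Hausdorff Distance vs Rigid Alignment

This section presents the identity behind our algorithm and the example behind our lower bounds.

### 2.1 Frames

For edges $e=(x,y)$ and $e'=(x',y')$, put
$$\delta(e,e')=\big||x-x'|-|y-y'|\big|,\qquad Q(e,e')=|x-x'|^2-|y-y'|^2.$$
Since $|Q|=\delta\cdot(|x-x'|+|y-y'|)$, we have
$$\delta^2\le|Q|,\qquad \delta\,|x-x'|\le|Q|\le\delta\,(2|x-x'|+\delta).\tag{2}$$
With $\psi(e)=|x|^2-|y|^2$, we also have
$$Q(e,e')=\psi(e)+\psi(e')-2\langle x,x'\rangle+2\langle y,y'\rangle.\tag{3}$$

For each finite non-empty $A\subset\mathbb R^d$, fix a simplex with vertices in $A$ that has maximum volume in the affine hull of $A$. Call its at most $d+1$ vertices the *corners* of $A$. By Cramer's rule, every point of $A$ is an affine combination of the corners with coefficients in $[-1,1]$.

**Definition 2.1 (Frame).** Let $A\subseteq X$ and $B\subseteq Y$. A *frame* of $(A,B)$ is a set $F\subseteq A\times B$ of at most $2d+2$ edges that covers every corner of $A$ and every corner of $B$.

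Every correspondence between $A$ and $B$ contains a frame.

**Lemma 2.2 (Frame).** *Let $F$ be a frame of $(A,B)$, and let $e,e'\in A\times B$. Suppose that $|Q(b,b')|$, $|Q(e,b)|$, and $|Q(e',b)|$ are at most $\tau$ for all $b,b'\in F$. Then $|Q(e,e')|\le(d+2)^2\tau$.*

*Proof.* Write the $X$-endpoint of $e$ as an affine combination of the corners of $A$, with coefficients $\lambda_i$. Let $b_i\in F$ cover these corners. Likewise, write the $Y$-endpoint of $e'$ in terms of the corners of $B$, with coefficients $\lambda'_j$ and covering edges $b'_j\in F$.

Extend $Q$ bilinearly to formal combinations of edges. Put $\alpha=e-\sum\lambda_ib_i$ and $\alpha'=e'-\sum\lambda'_jb'_j$, and expand $Q(\alpha,\alpha')$ by (3). The $\psi$-terms vanish, because both combinations have coefficient sum zero. The inner products vanish, because the $X$-endpoints of $\alpha$ sum to zero, as do the $Y$-endpoints of $\alpha'$. Hence $Q(\alpha,\alpha')=0$, that is,
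$$Q(e,e')=\sum_i\lambda_iQ(b_i,e')+\sum_j\lambda'_jQ(e,b'_j)-\sum_{i,j}\lambda_i\lambda'_jQ(b_i,b'_j).$$
There are fewer than $(d+2)^2$ terms, each of absolute value at most $\tau$. ∎

A single frame already recovers the algorithmic consequence of (1).

**Proposition 2.3.** *For fixed $d$, one can compute in polynomial time a correspondence $\mathcal C$ with $\frac12Dist(\mathcal C)\le(d+2)\sqrt{\Delta\,d_{GH}(X,Y)}$.*

*Proof.* For each frame $F$ of $(X,Y)$, find the least $\tau$ with two properties: $|Q|\le\tau$ on $F\times F$, and the edges $e$ with $\max_{b\in F}|Q(e,b)|\le\tau$ form a correspondence. Return this correspondence for the frame with the smallest $\tau$. A frame inside an optimal correspondence has $\tau\le4\Delta\, d_{GH}$. Now apply Lemma 2.2 and (2). ∎

### 2.2 Twisting

**Example 2.4.** Let $\ell\ge h$, and consider the four points $\{0,\ell\}\times\{-h,h\}$. Swapping the two points on the right has distortion $\sqrt{\ell^2+4h^2}-\ell$, which lies between $h^2/\ell$ and $2h^2/\ell$.

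Now take $h=K$. Two such pairs at distance $K^2$ can be flipped independently at cost $O(1)$. If we join them by a row of about $K$ pairs at spacing $K$, then flipping some of the pairs, but not all, costs at least $K$.

The row acts as a wire that carries one bit. It has about $K$ points and length $K^2$. These two quantities explain the exponents in Theorems 4.1 and 4.2.

## 3 Approximating Gromov-Hausdorff Distance in $\mathbb R^d$

**Theorem 3.1 (Approximation of Gromov-Hausdorff Distance).** *For every fixed $d$, there is a polynomial-time algorithm that returns a correspondence $\mathcal C$ with*
$$\tfrac12Dist(\mathcal C)\le 6c_d\,n\,d_{GH}(X,Y),\qquad\text{where } c_d=15(d+2)^2\sqrt{2d+2}.$$

*Proof.* Proposition 2.3 handles the case $d_{GH}=0$. Otherwise, $2d_{GH}$ is a non-zero difference of two input distances. It therefore lies in $[2^{-P},2^P]$, where $P$ is polynomial in the input length.

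Run the procedure of Theorem 3.3 for every power of two $D$ in this range, and keep the output for the smallest $D$ that succeeds. This $D$ is at most $4d_{GH}$, and the output has distortion at most $3c_dnD$. ∎

For the rest of the section, fix a rational $D>0$. We cluster both sets hierarchically and use one frame for each matched pair of clusters. An edge has to be tested against the frames of all the clusters that contain it, and there can be $n$ of them. The main step is to summarize these frames by one of polynomially many states.

### 3.1 Safe Scales

The *$t$-components* of a set are the connected components of the graph that joins points at distance at most $t$.

**Lemma 3.2 (Scales).** *One can compute in polynomial time numbers $t_0<\dots<t_J$, with $J<n$, such that:*

1. *$t_0\le4nD$, and $X$ is a single $t_J$-component.*
2. *For $j\ge1$, distinct $t_{j-1}$-components of $X$ are at distance at least $t_j/3$.*
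3. *Every correspondence of distortion at most $D$ induces a bijection between the $t_j$-components of $X$ and those of $Y$.*
4. *If $A_j$ is a $t_j$-component of $X$ for each $j$, then $\sum_j(2\operatorname{diam}A_j+D)/t_j\le5n$.*

*Proof.* Fix a minimum spanning tree of $X$. The $t$-components of $X$ are spanned by the tree edges of length at most $t$. Call $t$ *safe* if no tree edge has its length in $(t-D,t+D]$. There are fewer than $n$ tree edges, so for any $a$, one of $a,a+2D,\dots,a+2(n-1)D$ is safe.

Choose a safe $t_0\in[2nD,4nD]$. Suppose that $X$ has several $t_{j-1}$-components, and let $g>t_{j-1}$ be the least distance between two of them. Choose $s=2^it_{j-1}$ with $i\ge0$ and $s<g\le2s$, and then a safe $t_j\in[2s,3s]$. Each step merges some components, so the process stops with $J<n$. This gives (1) and (2) of the lemma, as well as $t_j\ge2t_{j-1}$.

For part 3, let $(x,y)$ and $(x',y')$ belong to the correspondence, and put $t=t_j$. If $x,x'$ lie in one $t$-component, then by safety they are joined by a chain with steps at most $t-D$. Partners of this chain join $y$ to $y'$ with steps at most $t$. Conversely, if $y,y'$ lie in one $t$-component, then $x,x'$ lie in one $(t+D)$-component. By safety, this is a $t$-component.

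For part 4, $\operatorname{diam}A_j$ is at most the total length of the tree edges of length at most $t_j$. A tree edge of length $\ell$ contributes at most $\sum_{j:\,t_j\ge\ell}\ell/t_j\le2$ to $\sum_j\operatorname{diam}A_j/t_j$. Also, $\sum_jD/t_j\le1$. ∎

### 3.2 Energies

For a level $j$ and a set $F$ of at most $2d+2$ edges, define a function on $X\times Y$ by
$$E_{j,F}(e)=\sum_{b\in F}\left(\frac{Q(e,b)}{t_j}\right)^2.$$
Call two non-negative functions on $X\times Y$ *similar* if each is pointwise at most $1+\frac1n$ times the other.

We build families $\mathcal E_{J+1},\dots,\mathcal E_0$ of functions, stored as tables of values. Start with $\mathcal E_{J+1}=\{0\}$. Given $\mathcal E_{j+1}$, list all functions $E+E_{j,F}$ with $E\in\mathcal E_{j+1}$ and $|F|\le2d+2$. Greedily select a maximal subfamily $\mathcal E_j$ in which no two functions are similar. For every listed function, fix a similar member $[E+E_{j,F}]\in\mathcal E_j$.

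Every listed function is a sum of at most $(2d+2)n$ squares of functions $Q(\cdot,b)/t_j$. There are at most $n^3$ functions of the latter kind. By (3), they lie in the space spanned by $1$, $\psi$, and the $2d$ coordinates, which has dimension at most $2d+2$. Lemma A.1 then gives $|\mathcal E_j|\le n^{O(d^2)}$ for $n\ge2$. So the construction takes polynomial time.

Since $(1+\frac1n)^{J+1}<3$, all the roundings along a sequence of levels change a sum $\sum_jE_{j,F_j}$ by a factor less than $3$ in either direction.

### 3.3 The Dynamic Program

**Theorem 3.3.** *There is a polynomial-time procedure that either fails or returns a correspondence of distortion at most $3c_dnD$. It does not fail if $2d_{GH}(X,Y)\le D$.*

*Proof.* Put $U=(2d+2)(5nD)^2$. A *state* is a tuple $(j,A,B,E)$, where $A$ and $B$ are $t_j$-components of $X$ and $Y$, and $E\in\mathcal E_{j+1}$. The state is *feasible* if $(A,B)$ has a frame $F$ with
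$$|Q(b,b')|\le5nDt_j\quad\text{for all }b,b'\in F,\tag{4}$$
such that $E'=[E+E_{j,F}]$ satisfies the following condition.

- If $j=0$, the set $\{e\in A\times B: E'(e)\le3U\}$ is a correspondence between $A$ and $B$.
- If $j\ge1$, there is a perfect matching between the $t_{j-1}$-components of $A$ and those of $B$, such that $(j-1,A',B',E')$ is feasible for every matched pair $(A',B')$.

There are polynomially many states and frames. We decide feasibility for $j=0,1,\dots,J$ in turn, using bipartite matching.

The procedure fails unless $Y$ is a single $t_J$-component and $(J,X,Y,0)$ is feasible. Otherwise, it follows the witnessing frames and matchings downwards, which produces a tree of states. It returns the union $\mathcal C$ of the correspondences at the leaves. The leaves partition both $X$ and $Y$, so $\mathcal C$ is a correspondence.

*The procedure succeeds when it should.* Let $\mathcal C^*$ have distortion at most $D$. By part 3 of Lemma 3.2, it pairs up the components at every level. For each such pair $(A,B)$, choose a frame inside $\mathcal C^*\cap(A\times B)$.

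Consider nested pairs $(A_j,B_j)$, $0\le j\le J$, with frames $F_j$. By (2), any two edges $e,b\in\mathcal C^*\cap(A_j\times B_j)$ satisfy
$$|Q(e,b)|\le D\,(2\operatorname{diam}A_j+D).$$
Part 4 of Lemma 3.2 now gives (4). For $e\in\mathcal C^*\cap(A_0\times B_0)$, it also gives
$$\sum_jE_{j,F_j}(e)\le(2d+2)\Big(\sum_j\frac{D\,(2\operatorname{diam}A_j+D)}{t_j}\Big)^2\le U.$$
The rounded sum is then at most $3U$ at $e$. So the leaf states are feasible, and by induction so is the root.

*The output has small distortion.* Let $e=(x,y)$ and $e'=(x',y')$ belong to $\mathcal C$. Take the lowest state of the tree whose pair $(A,B)$ contains both edges. Let $j$ be its level and $F$ its frame.

The unrounded sum along the path to the leaf of $e$ is at most $9U$ at $e$, and $E_{j,F}$ is one of its terms. Hence $|Q(e,b)|\le3\sqrt U\,t_j$ for all $b\in F$. The same holds for $e'$. By (4) and Lemma 2.2,
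$$|Q(e,e')|\le(d+2)^2\cdot3\sqrt U\,t_j=c_d\,nD\,t_j.$$

If $j\ge1$, then $x$ and $x'$ lie in distinct $t_{j-1}$-components. So $|x-x'|\ge t_j/3$, and (2) gives $\delta(e,e')\le3c_dnD$. If $j=0$, then (2) gives $\delta(e,e')^2\le4c_d(nD)^2$, which is stronger. ∎

**Remark 3.4.** For the additive distortion, require in Proposition 2.3 and at level $0$ that the admissible edges contain a perfect matching, and return that matching. The analysis is unchanged.

## 4 Tightness of the Bounds

We now show that the exponents in Theorem 3.1 and Proposition 2.3 cannot be improved.

**Theorem 4.1 (Tightness of the Linear Factor).** *Let $d\ge8$.*

*(a) There is an absolute constant $c>0$ such that approximating $d_{GH}$ in $\mathbb R^d$ within $n^c$ is NP-hard.*

*(b) Under Hypothesis L, for every $\eta>0$, no polynomial-time algorithm approximates $d_{GH}$ in $\mathbb R^d$ within $n^{1-\eta}$.*

**Theorem 4.2 (Tightness of the Square Root).** *For every $0<\eta<\frac12$, there is a dimension $d$ for which the following problem is NP-hard. Given $\varepsilon\in(0,1)$ and $X,Y\subset\mathbb R^d$ of diameter at most $1$, distinguish $d_{GH}(X,Y)\le\varepsilon$ from $d_{GH}(X,Y)\ge\varepsilon^{1/2+\eta}$.*

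Both theorems come from one reduction. A *system of size $M\ge2$* is a system $Az=b$, where $A\in\mathbb Z^{M\times M}$ and $b\in\mathbb Z^M$ have entries of absolute value at most $M$. Let $\mu$ be the least value of $\|z\|_\infty$ over its integer solutions, with $\mu=\infty$ if there is none. Padding with zero rows and columns does not change $\mu$.

**Theorem 4.3 (Reduction).** *Fix integers $r,\kappa\ge1$. Given a system of size $M$ and an integer $K\ge2$, one can construct sets $X,Y$ of equal cardinality, in time polynomial in $M$ and $K$, such that:*

- *if $\mu\le1$, then some bijection from $X$ to $Y$ has distortion $O(1)$;*
- *if $\mu>K$, then $d_{GH}(X,Y)\ge K/4-1$.*

*Either one of the following can be arranged:*

*(a) The sets lie in $\mathbb R^{2\kappa+6r}$ and have diameter $O\big(K^2M^{1/\kappa}(M^2K)^{4/r}\big)$.*

*(b) The sets lie in $\mathbb R^8$ and have $O\big((M^3K)^{1+6/r}\big)$ points.*

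*The implied constants depend only on $r$ and $\kappa$.*

*Proof of Theorems 4.1 and 4.2.* Let $K$ be the length of a 3SAT formula, which we may assume to be large. Lemma A.2 gives a system of size $M\le K^{c_0}$, where $c_0$ is absolute.Theorem 4.3(b) with $r=1$ yields a gap of $\Omega(K)$ with $n=K^{O(1)}$ points. This proves Theorem 4.1(a).

For Theorem 4.2, we may take $\eta$ rational. Use Theorem 4.3(a), with $r$ and $\kappa$ so large that the diameters are at most $\Delta=\lceil K^{2+\eta}\rceil$. Scale by $1/\Delta$. In the satisfiable case, $d_{GH}\le\varepsilon:=C/\Delta$ for a constant $C$. In the unsatisfiable case, $d_{GH}=\Omega(K^{-1-\eta})$, whereas $\varepsilon^{1/2+\eta}=O(K^{-1-2\eta})$.

For Theorem 4.1(b), Lemma A.3 turns a closest vector instance of length $s$ into a system of size $M\le s^{c_1}$. Put $K=s^a$. If $\operatorname{dist}\le R$, then $\mu\le1$. If $\operatorname{dist}>s^{a+1}R$, then $\mu>K$. Theorem 4.3(b) yields a gap of $\Omega(K)$ with
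$$n=O\big(K^{(1+3c_1/a)(1+6/r)}\big).$$
If the constants $a$ and $r$ are large enough, the gap exceeds $n^{1-\eta}$ for all large $s$. An $n^{1-\eta}$-approximation would then contradict Hypothesis L. ∎

Small distortion is always witnessed by a bijection, so both theorems hold for the additive distortion too. It remains to prove Theorem 4.3.

### 4.1 Networks

We replace the pairs of Example 2.4 by regular polygons, so that a wire carries a residue instead of a bit. The ambient space is $\mathbb R^k\times\mathbb C^m$. We call $\mathbb R^k$ the *base*, with standard basis $\mathbf e_1,\dots,\mathbf e_k$. We call the $m$ complex coordinates *slots*.

**Definition 4.4 (Network).** A *network* consists of finitely many *sites* $p\in\mathbb R^k$, at least two, and finitely many *wires*.

A wire $w$ has a slot, a *modulus* $q_w\ge2$, a non-empty set $P_w$ of sites, and a *radius* $h_{p,w}>0$ at each $p\in P_w$.

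For a site $p$, put $G_p=\prod_{w:\,p\in P_w}\mathbb Z/q_w\mathbb Z$. The site has a *relation* $R_p$, which is a coset of a subgroup $H_p\le G_p$. It also has a *cost* $\phi_p:G_p\to[0,K]$, with $\phi_p(0)=0$ and $|\phi_p(a+a')-\phi_p(a)|\le\phi_p(a')$. Unless specified, $R_p=G_p$ and $\phi_p=0$.

We require three conditions.

**(N1)** Distinct sites satisfy $\|p-p'\|_\infty\ge3K$.

**(N2)** If distinct wires $w,w'$ share a slot, then $|p-p'|\ge h_{p,w}h_{p',w'}$ for all $p\in P_w$ and $p'\in P_{w'}$.

By (N2), the wires through a site use distinct slots. For $a\in G_p$, let $\xi_p(a)$ be the point with base part $p+\phi_p(a)\mathbf e_1$, with entry $h_{p,w}\exp(2\pi ia_w/q_w)$ in the slot of each wire $w$ through $p$, and with $0$ in the other slots.

**(N3)** Each $P_w$ is connected by *links*, which are pairs $p\neq p'$ in $P_w$ with
$$Kq_w^2\,|\xi_p(0)-\xi_{p'}(0)|\le h_{p,w}h_{p',w}.$$

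An *assignment* $z$ gives each wire a value $z_w\in\mathbb Z/q_w\mathbb Z$. Write $z^p\in G_p$ for its restriction to the wires through $p$. The assignment is *valid* if $z^p\in R_p$ for every $p$, and its *cost* is $\max_p\phi_p(z^p)$.

To turn a network into point sets, let $\Lambda\ge K$ bound the norms of all the points $\xi_p(a)$, which we call *core points*. Let $Z$ consist of the $2k$ *anchors* $10(2i-1)\Lambda\mathbf e_i$ and $-20i\Lambda\mathbf e_i$, for $1\le i\le k$. Put
$$X=Z\cup\bigcup_p\xi_p(H_p),\qquad Y=Z\cup\bigcup_p\xi_p(R_p).$$

**Lemma 4.5 (Realization).** *If some valid assignment has cost at most $1$, then some bijection from $X$ to $Y$ has distortion at most $3m+2$. If $d_{GH}(X,Y)<K/4$, then some valid assignment has cost less than $K$.*

*Proof.* Given a valid assignment $z$ of cost at most $1$, fix the anchors and send $\xi_p(a)$ to $\xi_p(a+z^p)$. This is a bijection, and we perform it in two steps.

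First rotate the slots, leaving the base parts unchanged. This preserves the distances to the anchors. For core points at sites $p$ and $p'$, a slot changes the squared distance only if it holds different wires at the two sites. In that case, the change is at most $4h_{p,w}h_{p',w'}\le4|p-p'|$. The distance, both before and after, is at least $|p-p'|-K\ge\frac23|p-p'|$. So it changes by at most $3m$.

Then adjust the base parts. Each point moves by at most $1$, which proves the first claim.

For the second claim, take a correspondence of distortion $D<K/2$.

*The anchors are fixed.* Every anchor is at distance at least $9\Lambda$ from all other points. Two points $\xi_p(0)\neq\xi_{p'}(0)$ have distinct partners within distance $3\Lambda$ of each other, so these partners are core points. It follows that every partner of a core point is a core point. Comparing distances to a core point, we see that any partner of an anchor has the same norm up to $3\Lambda$. It is therefore that anchor itself.

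*The base coordinates are almost fixed.* Let $y$ be a partner of a core point $x$. For the two anchors $\alpha\mathbf e_i$ and $-\beta\mathbf e_i$, we have
$$|x+\beta\mathbf e_i|^2-|x-\alpha\mathbf e_i|^2=2(\alpha+\beta)x_i+\beta^2-\alpha^2.$$
Replacing $x$ by $y$ changes the left side by at most $2D(\alpha+\beta+2\Lambda)$. Hence $|x_i-y_i|\le2D<K$.

Now choose a partner of each $\xi_p(0)$. By (N1), it has the form $\xi_p(z^p)$, where $z^p\in R_p$ and $\phi_p(z^p)\le2D<K$. It remains to see that the $z^p$ agree along each wire.

*The links force agreement.* Let $p,p'$ be a link of $w$, and put $\lambda=|\xi_p(0)-\xi_{p'}(0)|\ge3K$. Move the base parts of the two partners back to $p$ and $p'$. Their distance is then at most $\lambda+3D\le\lambda+2K$.

For unit complex numbers $\omega,\omega'$, we have $|h\omega-h'\omega'|^2=(h-h')^2+hh'|\omega-\omega'|^2$. So no slot contributes less to the squared distance than it contributes to $\lambda^2$. If $z^p_w\ne z^{p'}_w$, then $|\omega-\omega'|\ge4/q_w$ in the slot of $w$, and we get
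$$(\lambda+2K)^2\ge\lambda^2+16h_{p,w}h_{p',w}/q_w^2\ge\lambda^2+16K\lambda.$$
This gives $\lambda\le K/3$, a contradiction. By (N3), the $z^p$ are the restrictions of a single assignment. ∎

### 4.2 The Crossbar

By Bertrand's postulate, there are distinct primes $q_1,\dots,q_r$ with
$$(2M^2K)^{1/r}<q_i\le\Theta:=2^r\big\lceil(2M^2K)^{1/r}\big\rceil.$$
Put $q=q_1\cdots q_r$, so that $2M^2K<q=O(M^2K)$. Put also $N=4r^2K\Theta^2$.

For $a\in\mathbb Z/q\mathbb Z$, let $\phi(a)$ be the smaller of $K$ and the least absolute value of a representative of $a$. This function has the properties required of a cost. By the size of $q$,
$$Az\equiv b\pmod q\ \text{ and }\ \|z\|_\infty<K\quad\Longrightarrow\quad Az=b.\tag{5}$$

The *crossbar* of a system is the following arrangement of wires in the plane.

- Unknown $j$ has a horizontal wire $[0,M]\times\{j\}$ in slot $1$.
- Equation $e$ has the vertical wires $\{e\}\times[j,j+1]$, for $1\le j<M$. They use slot $2$ or $3$, according to the parity of $j$.
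- The sites of a wire are its points whose coordinates are multiples of $1/N$.
- At the site $(e,j)$, the relation is
$$\text{upper wire}=\text{lower wire}+A_{ej}\cdot\text{horizontal wire}.$$
A missing lower wire is read as $0$, and a missing upper wire as $b_e$.

Each relation is a coset. Distinct wires in the same slot are at $\ell_\infty$-distance at least $1$.

Suppose that all wires have modulus $q_i$. The vertical wires must carry the partial sums of the equations. So values $z$ on the horizontal wires extend to a valid assignment exactly when $Az\equiv b\pmod{q_i}$.

We now build two networks from the crossbar. In each of them, the valid assignments correspond to the solutions of $Az\equiv b\pmod q$, and the cost is $\max_j\phi(z_j)$. Lemma 4.5 and (5) then give the two implications of Theorem 4.3, with $K/4$ in place of $K/4-1$.

In both networks, every radius is at least its modulus, so distinct points of $X$, or of $Y$, are at least $4$ apart. Rounding each point to a rational point within distance $\frac12$ keeps the points distinct, and changes each distortion by at most $2$. So it suffices to describe the networks, check (N1)–(N3), and bound their sizes.

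### 4.3 Small Diameter

*Proof of Theorem 4.3(a).* Superimpose $r$ copies of the crossbar. The $i$-th copy has modulus $q_i$ and its own three slots, so $m=3r$. By the Chinese remainder theorem, the group at the site $(0,j)$ is $\mathbb Z/q\mathbb Z$, and we give it the cost $\phi$. All radii equal $N$.

Next we fold the plane into a small cube. Put $L=\lceil(M+1)^{1/\kappa}\rceil$. Let $\gamma:[0,M]\to\mathbb R^\kappa$ traverse, at unit speed, a simple path with $M$ edges in the grid graph $\{1,\dots,L\}^\kappa$. Then
$$\tfrac12\min\{1,|s-s'|\}\le\|\gamma(s)-\gamma(s')\|_\infty\le|\gamma(s)-\gamma(s')|\le|s-s'|.$$
Move each site $(s,t)$ to $2N^2(\gamma(s),\gamma(t))\in\mathbb R^{2\kappa}$.

Distinct sites are now at $\ell_\infty$-distance at least $N\ge3K$, which is (N1). Distinct wires in one slot are at distance at least $N^2$, which is (N2). Consecutive sites of a wire satisfy
$$K\Theta^2|\xi_p(0)-\xi_{p'}(0)|\le K\Theta^2\big(2N+\sqrt{3r}\,N\big)\le N^2,$$
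which gives (N3).

We may take $\Lambda=O(LN^2)$, and this is the stated bound on the diameter. There are $O(M^2N)$ sites with at most $q^3$ points each, so the construction takes polynomial time. ∎

### 4.4 Few Points

In a dimension independent of $r$, the primes have to share their slots. We also cannot afford long wires of modulus $q$. So we let the $r$ wires of each unknown converge, shrinking their radii as they approach one another. We then join their ends by a wire of modulus $q$ that has only $r$ sites.

*Proof of Theorem 4.3(b).* Take the crossbar of the $rM\times rM$ system that consists of $r$ independent copies of $Az=b$. The $i$-th copy of unknown $j$, or of equation $j$, has index $(j-1)r+i$, and its wires have modulus $q_i$. Non-zero coefficients only connect wires of equal modulus, so the relations make sense. Here $k=2$ and $m=3$, so the dimension is $8$.

Extend the horizontal wire with index $(j-1)r+i$ to the left, along the *spoke*
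$$\sigma_{j,i}(\tau)=\big(\tau-1,\ (j-1)r+1+\tau(i-1)\big).$$
Place sites at $\tau=(1-1/N)^g$ for $g=0,1,\dots$. Stop at the first value $\tau_0$ that is at most $1/(2r^2Kq^2)$. Call $\tau$ the *weight* of the site, and give weight $1$ to the sites of the crossbar.

For each $j$, add a *master wire* of modulus $q$ in slot $2$. Its sites are the $r$ ends $\sigma_{j,i}(\tau_0)$. At the $i$-th end, the relation says that the horizontal value is the master value modulo $q_i$. The cost there is $\phi$ of the master value.

Put $h=2N/\tau_0$, and scale the plane by $rh^2$. Master wires have radius $h$. Every other wire has radius $h\sqrt\tau$ at a site of weight $\tau$.

*(N2).* We measure $\ell_\infty$-distances before scaling. Consider sites of weights $\tau\ge\tau'$ on the horizontal wires of copies $i\ne i'$ of the same unknown. Let $u$ be their distance. The first coordinate gives $u\ge\tau-\tau'$. The second gives
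$$u\ge|\tau(i-1)-\tau'(i'-1)|\ge\tau-(r-1)(\tau-\tau').$$
Hence $u\ge\tau/r$. After scaling, the distance is at least $h^2\tau\ge h\sqrt\tau\cdot h\sqrt{\tau'}$.

Any other two wires that share a slot are at distance at least $1$ before scaling, and their radii are at most $h$.

*(N1).* Before scaling, distinct sites are at $\ell_\infty$-distance at least $\tau_0/N$. After scaling, this becomes $2rh\ge3K$.

*(N3).* The slots contribute at most $2h$ to $|\xi_p(0)-\xi_{p'}(0)|$. Consecutive sites of a wire other than a master wire have weights $\tau\ge\tau'\ge\tau/2$. Before scaling, they are within $r\tau/N$ of each other. Thus
$$K\Theta^2|\xi_p(0)-\xi_{p'}(0)|\le K\Theta^2\Big(\frac{r^2h^2\tau}N+2h\Big)\le\frac{h^2\tau}4+\frac{h^2\tau_0}4\le h^2\sqrt{\tau\tau'}.$$
Two sites of a master wire are within $r\tau_0$ before scaling. Since $h\ge4Kq^2$,
$$Kq^2|\xi_p(0)-\xi_{p'}(0)|\le Kq^2\big(r^2h^2\tau_0+2h\big)\le h^2.$$

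Finally, we count the points. The $rM$ ends have $q$ points each. There are $O(M^2N+MN\log(MK))$ other sites, with at most $\Theta^3$ points each. The total is
$$O\big(M^3K+M^2K\Theta^5\log(MK)\big)=O\big((M^3K)^{1+6/r}\big).\qquad∎$$

## 5 Conclusions and Future Work

In every fixed dimension, $d_{GH}$ has a polynomial-time $O(n)$-approximation. From dimension $8$ on, a polynomial factor is unavoidable unless $\mathrm P=\mathrm{NP}$, and the exponent $1$ is optimal under Hypothesis L. In terms of the diameter, rigid alignment already achieves the best exponent that holds in all fixed dimensions.

Our lower bounds say nothing about dimensions below $8$. The exponent $c$ that we obtain from NP-hardness is small, and we do not know its best value. We also do not know whether the factor $O(n)$ can be achieved in polynomial time with an exponent independent of $d$.

## References

[1] S. Majhi, J. Vitter, C. Wenk. Approximating Gromov-Hausdorff distance in Euclidean space. *Comput. Geom.*, 2024. arXiv:1912.13008.

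[2] S. Majhi. A constant-factor approximation of the Gromov-Hausdorff distance in the plane. arXiv:2606.17051, 2026.

[3] D. Burago, Y. Burago, S. Ivanov. *A Course in Metric Geometry*. AMS, 2001.

[4] P. Alestalo, D. A. Trotsenko, J. Väisälä. Isometric approximation. *Israel J. Math.* 125, 2001.

[5] F. Mémoli. Gromov-Hausdorff distances in Euclidean spaces. *CVPR Workshops*, 2008.

[6] M. T. Goodrich, J. S. B. Mitchell, M. W. Orletsky. Approximate geometric pattern matching under rigid motions. *IEEE Trans. Pattern Anal. Mach. Intell.* 21, 1999.

[7] P. K. Agarwal, K. Fox, A. Nath, A. Sidiropoulos, Y. Wang. Computing the Gromov-Hausdorff distance for metric trees. *ACM Trans. Algorithms* 14, 2018.

[8] F. Schmiedl. Computational aspects of the Gromov-Hausdorff distance and its application in non-rigid shape matching. *Discrete Comput. Geom.* 57, 2017.

[9] A. Hall, C. Papadimitriou. Approximating the distortion. *APPROX*, 2005.

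[10] O. Regev. On lattices, learning with errors, random linear codes, and cryptography. *J. ACM* 56, 2009.

[11] B. Awerbuch, R. Kleinberg. Online linear optimization and adaptive routing. *J. Comput. Syst. Sci.* 74, 2008.

[12] F. Mémoli, Z. Smith, Z. Wan. The Gromov-Hausdorff distance between ultrametric spaces: its structure and computation. arXiv:2110.03136, 2021.

[13] O. H. Ibarra, C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. *J. ACM* 22, 1975.

[14] J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.

[15] OpenAI. *Ten advances in mathematics and theoretical computer science*, the part on the closest vector problem, 2026. Cited from memory, for credit only.

[16] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

## A Additional Lemmas

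**Lemma A.1.** *Let $\mathcal G$ be a finite set of real functions that spans a space of dimension at most $m$. The sums of at most $S$ squares of members of $\mathcal G$ can be divided into at most $(|\mathcal G|+1)^m(2Smn+1)^{m^2}$ classes, such that any two sums in one class are similar.*

*Proof.* Let $E=\sum_l f_l^2$. Among the $f_l$, choose a basis $g=(g_1,\dots,g_k)$ of their span with maximum volume. By Cramer's rule, $f_l=\langle v_l,g\rangle$ with $v_l\in[-1,1]^k$. So $E=g^{\mathsf T}Vg$, where $V=\sum_lv_lv_l^{\mathsf T}$.

The entries of $V$ lie in $[-S,S]$. Moreover, $V\succeq I$, because the standard basis vectors occur among the $v_l$. Classify $E$ by $g$ and by the entries of $V$ rounded down to multiples of $1/(mn)$. Two matrices $V,V'$ from one class satisfy $V\preceq V'+\frac1nI\preceq(1+\frac1n)V'$, and vice versa. ∎

The next proof follows the power-sum method that we credit to [15]. The Hadamard equations adapt it to the maximum norm.

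**Lemma A.2.** *Given a 3SAT formula and an integer $K\ge2$, one can construct a system whose size, and construction time, are polynomial in $K$ and the length of the formula. If the formula is satisfiable, then $\mu\le1$. Otherwise, $\mu>K$.*

*Proof.* Let the variables be $1,\dots,\nu$. Put $R=K^2$ and $L=R^2\nu$. Choose a prime $p\in(30L^2,60L^2]$, and let $I=\mathbb F_p\setminus\{1,\dots,\nu\}$.

We use a *main table* $\theta=0$. We also use a table $\theta=(C,\beta)$ for each clause $C$ and each of the at most seven assignments $\beta$ to its variables that satisfy it. For every table $\theta$ and every $t\in I$, introduce a *block* of integer unknowns $z^\theta_t(w)$, indexed by $w\in\mathbb F_p$. Impose the following conditions modulo $p$, for $0\le j\le3L$ and with $0^0=1$.

(i) $\sum_wz^0_t(w)=1$ and $z^0_t=\sum_\beta z^{(C,\beta)}_t$, for all $t$ and $C$.

(ii) For each $\theta$, the function $t\mapsto\sum_wz^\theta_t(w)\,w^j$ agrees on $I$ with a polynomial of degree at most $j\nu$.

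(iii) For each $\theta=(C,\beta)$ and each variable $i$ of $C$, the same is true of
$$t\mapsto\sum_wz^\theta_t(w)\left(\frac{w-\beta_i}{t-i}\right)^j.$$

These conditions amount to polynomially many linear congruences. Write each one as $\sum_{l=1}^{S}a_lz_l\equiv b$ with $0\le a_l,b<p$. Replace it by the equation $\sum_la_lz_l-p(u_1+\dots+u_S)=b$, with new unknowns $u_l$.

Finally, let $\mathsf H$ consist of $p$ columns of a Hadamard matrix whose order is a power of two in $[p,2p)$. For each block $z$, add new unknowns $y$ and the equations $y=\mathsf Hz$.

*Completeness.* Interpolate a satisfying assignment at $1,\dots,\nu$ by a polynomial $f$ of degree less than $\nu$. In the main table, and in each table $(C,\beta)$ that agrees with the assignment, let $z_t^\theta$ be the indicator vector of $f(t)$. Let the other tables be zero.

Conditions (i) and (ii) are clear. Condition (iii) holds because $(f(T)-\beta_i)/(T-i)$ is a polynomial in the non-zero tables. The unknowns $u_l$ and $y$ can then be taken in $\{-1,0,1\}$.

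*Soundness.* Take a solution with entries at most $K$ in absolute value. The columns of $\mathsf H$ are orthogonal, so each block satisfies $\|z\|_2\le\|y\|_\infty\le K$. Hence the support $S^\theta_t$ of $z^\theta_t$ modulo $p$ has at most $R$ elements.

Fix a table $\theta$, and let $k=\max_t|S^\theta_t|$. Let $m_j\in\mathbb F_p[T]$ be the polynomials from (ii), and form the matrix $H=(m_{a+b})_{0\le a,b<k}$. By the Vandermonde factorization of $H(t)$, we have $\det H(t)\ne0$ exactly when $|S^\theta_t|=k$. Call such $t\in I$ *regular*. The polynomial $\det H$ is non-zero and has degree at most $L$. So all but at most $L$ elements of $I$ are regular.

Put $(c_0,\dots,c_{k-1})^{\mathsf T}=H^{-1}(m_k,\dots,m_{2k-1})^{\mathsf T}$, and
$$P_\theta(T,W)=\det H\cdot\Big(W^k-\sum_{a<k}c_aW^a\Big).$$
If $k=0$, put $P_\theta=1$. By Cramer's rule, $P_\theta\in\mathbb F_p[T,W]$, and its degree in $T$ is at most $L$. For regular $t$,
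$$P_\theta(t,W)=\det H(t)\prod_{w\in S^\theta_t}(W-w),\tag{6}$$
because the product, written as $W^k-\sum c_aW^a$, yields a solution of the same invertible linear system.

*Claim 1. For each clause $C$, the polynomial $P_0$ divides $\prod_\beta P_{(C,\beta)}$ in $\mathbb F_p(T)[W]$.*

By (i), $S^0_t\subseteq\bigcup_\beta S_t^{(C,\beta)}$. So (6) gives the divisibility at every $t$ that is regular for all the tables involved. There are at least $p-\nu-8L>14RL$ such $t$. The pseudo-remainder of the product on division by $P_0$ has degree at most $7L+7RL\le14RL$ in $T$. It vanishes at all these $t$, so it is zero.

For each variable $i$, fix an extension $v_i$ of the order of vanishing at $T=i$ to a valuation on the algebraic closure of $\mathbb F_p(T)$.

*Claim 2. If $\alpha$ is a root of $P_{(C,\beta)}$ in this closure, and $i$ is a variable of $C$, then $v_i(\alpha-\beta_i)>0$.*

Let $s_j$ be the polynomials from (iii), and write
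$$P_{(C,\beta)}\big(T,\beta_i+(T-i)V\big)=\sum_{a=0}^kg_a(T)V^a.$$
By (6), the polynomial $\sum_ag_as_{j+a}$ vanishes at every regular $t$, for $0\le j\le3L-k$. Its degree is at most $L+R+3L\nu\le5L^2$, so it is zero.

Let $\Gamma$ be the companion matrix of $\sum_a(g_a/g_k)V^a$, and put $H'_j=(s_{j+a+b})_{0\le a,b<k}$. Since $L+2k\le3L$, the recurrence just obtained gives
$$H'_{L+1}=H'_0\,\Gamma^{L+1}.$$
As before, $\det H'_0$ is a non-zero polynomial of degree at most $L$. Hence every entry of $\Gamma^{L+1}$ has valuation at least $-L$. The same is true of every eigenvalue, as one sees from an eigenvector coordinate of least valuation.

Now $\lambda=(\alpha-\beta_i)/(T-i)$ is an eigenvalue of $\Gamma$. So $v_i(\lambda)\ge-L/(L+1)>-1$, which proves the claim.

By (i), $P_0$ has positive degree in $W$. Choose a root $\alpha$ of $P_0$. Set variable $i$ to $1$ if $v_i(\alpha-1)>0$, and to $0$ otherwise.

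By Claim 1, for each clause $C$, the element $\alpha$ is a root of some $P_{(C,\beta)}$. The valuations $v_i(\alpha)$ and $v_i(\alpha-1)$ cannot both be positive. So, by Claim 2, our assignment agrees with $\beta$ on the variables of $C$. The formula is therefore satisfiable. ∎

**Lemma A.3.** *From an instance $(B,t,R)$ of length $s$, as in Hypothesis L, one can construct in polynomial time a system of size $s^{O(1)}$ such that $\operatorname{dist}\le R$ implies $\mu\le1$, and $\operatorname{dist}\le2R\mu$ always holds.*

*Proof.* Consider the equations $Bw-e=t$. A solvable system of linear Diophantine equations has a solution of polynomial length [16, Chapter 5]. So if $\operatorname{dist}\le R$, there is a solution in which $\|e\|_\infty\le R$ and $w$ has $s^{O(1)}$ bits.

Substitute $w_j=\sum_l2^lw_{jl}$, with that many digits, and $e_i=\sum_{2^l\le R}2^le_{il}$. If $\operatorname{dist}\le R$, the resulting equations have a solution with digits in $\{-1,0,1\}$. Conversely, a solution with digits of absolute value at most $K$ gives $\|e\|_\infty\le2RK$.

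It remains to make the coefficients small. Consider one equation $\sum_{j=1}^Sa_jz_j=b$. Expand $a_j=\sum_{l=0}^{\ell}2^la_{jl}$ and $b=\sum_{l=0}^{\ell}2^lb_l$, with digits in $\{-1,0,1\}$. Replace the equation by
$$\sum_ja_{jl}z_j+c_l-2c_{l+1}=b_l\quad(0\le l\le\ell),\qquad c_0=c_{\ell+1}=0.$$
The original equation is the sum of these with weights $2^l$. Conversely, a solution of the original equation with $|z_j|\le1$ determines integer carries with $|c_l|\le S+1$. Writing each carry as a sum of $S+1$ new unknowns completes the construction. ∎
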